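\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\bpf}[1][Proof.]{\smallskip\noindent{\it #1} }
\newcommand{\epf}{\nolinebreak\hspace{5pt}\rule[-1pt]{4pt}{8pt}\medskip}
\newcommand{\bcpf}{\bpf[Proof of Claim.]}
\newcommand{\ecpf}{\nolinebreak\hspace{5pt}\rule[-1pt]{2pt}{8pt}\medskip}

\title{Measurable versions of K\H onig's theorem for multi-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the edges of a bipartite graphing of maximum degree $\Delta$ can be measurably coloured with $\Delta$ colours, and indeed from any lists of size $\Delta$, unless it has infinite $\Delta$-regular components. The exception is needed by examples of Laczkovich and Kun. We also prove a local version, valid for unbounded degrees: it suffices that every edge $xy$ has a list of size $\max\{d(x),d(y)\}+1$, and the extra colour is needed only at a set of vertices of arbitrarily small measure. Both results are derived from a Borel form of Galvin's theorem.
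\end{abstract}

\section{Introduction}

The line colouring theorem of K\H onig~\cite{Konig} states that every bipartite multi-graph of maximum degree $\Delta$ has a proper edge colouring with $\Delta$ colours. Galvin~\cite{Galvin} showed that each edge may be given its own list of $\Delta$ colours. Borodin, Kostochka and Woodall~\cite{BKW} proved the \emph{local K\H onig theorem}, in which an edge $xy$ needs a list of size only $\max\{d(x),d(y)\}$, where $d$ denotes the degree. Local versions of Vizing's theorem were found by Christiansen~\cite{Christiansen} for simple graphs and by Conley, Greb\'\i k and Pikhurko~\cite{CGP} for multi-graphs; see also~\cite{BDLP}.

One motivation of~\cite{CGP} comes from descriptive set theory, where the vertices form a probability space, the edges preserve the measure, and the colouring has to be measurable. Such graphs are called \emph{graphings} (the definitions are in Section~\ref{se:Prelim}). Vizing's theorem remains true in this setting, as shown by Greb\'\i k and Pikhurko~\cite{GP}; see also Greb\'\i k~\cite{Grebik}. K\H onig's theorem does not. Laczkovich~\cite{Laczkovich} constructed a $2$-regular bipartite graphing with no measurable perfect matching, and Kun~\cite{Kun} found acyclic $\Delta$-regular examples for every $\Delta\ge3$.

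The known positive results therefore allow an extra colour. Cs\'oka, Lippner and Pikhurko~\cite{CLP} proved that $\Delta+1$ colours suffice for graphings without odd cycles, and T\'oth~\cite{Toth} showed that in a bipartite graphing the last colour can be confined to a set of arbitrarily small measure; see also~\cite{GrebikApprox,BW}. The extra colour was known to be unnecessary when the vertices of degree $\Delta$ are far apart from each other (see~\cite[Theorem~7]{Toth}). For lists, Bernshteyn~\cite{Bernshteyn} obtained the bound $\Delta+o(\Delta)$ for graphings that factor onto a Bernoulli shift.

Our main result is that the measurable K\H onig theorem can fail only on regular components. Throughout the paper, a bipartite graphing may have multiple edges and comes with a Borel bipartition.

\begin{theorem}\label{th:main}
Let $G$ be a bipartite graphing of maximum degree at most $k$ such that every infinite component has a vertex of degree less than~$k$. Then $G$ has a measurable proper edge colouring with $k$ colours. More generally, it has a measurable $L$-colouring for every Borel list assignment $L$ with $|L(e)|\ge k$ for all edges~$e$.
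\end{theorem}

There is no assumption of expansion or hyperfiniteness, and the vertices of degree less than $k$ may be arbitrarily rare. In particular, an ergodic bipartite graphing that is not regular has measurable chromatic index exactly~$\Delta$. Also, if $F$ is any Borel set of edges that meets every infinite component of a $\Delta$-regular bipartite graphing $G$, then $G-F$ is measurably $\Delta$-colourable. Thus the exceptional set in T\'oth's theorem can be prescribed in advance.

Our second result is a measurable local K\H onig theorem. Here the degrees are finite but need not be bounded.

\begin{theorem}\label{th:local}
For every bipartite graphing $G$ and every $\e>0$ there is a Borel set $S$ of vertices, of measure less than $\e$, such that $G$ has a measurable $L$-colouring for every Borel list assignment $L$ satisfying
\[
 |L(e)|\ge\max\{d(x)+\one_S(x),\,d(y)+\one_S(y)\}\quad\text{for every edge $e=xy$.}
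\]
\end{theorem}

In particular, every bipartite graphing has a measurable proper edge colouring $\phi$ with $\phi(xy)\le\max\{d(x),d(y)\}+1$. The examples of Laczkovich and Kun show that $S$ cannot be empty in general.

The usual proof of K\H onig's theorem removes one matching at a time. In a graphing this may leave a regular component, on which the process gets stuck. We remove edge sets that are matchings only as seen from one side: a vertex on the other side may be missed, and may then take two edges at a later step. This freedom lets us place a missed vertex in every component that would otherwise be regular. The outcome is not a proper colouring, but it is a valid input for Galvin's argument, which can be carried out in a Borel way. This gives Theorem~\ref{th:main}, as a special case of Theorem~\ref{th:OneSided} below.

We do not determine which regular bipartite graphings are measurably $\Delta$-colourable. We also do not know whether one can take $S=\emptyset$ in Theorem~\ref{th:local} whenever no infinite component is regular (Theorem~\ref{th:OneSided} is a partial result), or whether the Borel bipartition can be replaced by the absence of odd cycles.

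\section{Notation and preliminaries}\label{se:Prelim}

Let $\N:=\{1,2,\dots\}$ and $[k]:=\{1,\dots,k\}$. We write $e=xy$ when an edge $e$ has end-points $x$ and $y$; several edges may have the same end-points. For a subgraph or an edge set $H$, let $d_H(v)$ be the number of edges of $H$ at a vertex~$v$. For a function $w$ on edges, let $w(v):=\sum_{e\ni v}w(e)$.

A \emph{Borel bipartite multi-graph} $G$ consists of standard Borel spaces $V$ and $E$, a Borel partition $V=A\cup B$, and two Borel maps that give each edge its end-points in $A$ and in~$B$. We always assume that all degrees are finite. A \emph{bipartite graphing} is such a multi-graph together with a Borel probability measure $\mu$ on $V$ that obeys the \emph{mass transport principle}:
\[
 \int\sum_{v}h(u,v)\dd\mu(u)=\int\sum_{v}h(v,u)\dd\mu(u)
\]
for every Borel $h:V^2\to[0,\infty]$, where $v$ ranges over the component of~$u$.

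It follows that the components meeting a null set form a null set. We discard such sets of components without further comment, and call an object \emph{measurable} if it is Borel after one of them has been discarded. Choices among finitely or countably many options are made in a Borel way, using the Lusin--Novikov theorem~\cite[Theorem~18.10]{Kechris}.

A \emph{Borel list assignment} gives each edge $e$ a set $L(e)\subseteq\N$ so that the set $\{(e,\alpha):\alpha\in L(e)\}$ is Borel. An \emph{$L$-colouring} is a map $\phi:E\to\N$ such that $\phi(e)\in L(e)$ for every $e$ and distinct edges with a common end-point get distinct colours.

We need two standard facts about a graphing~$G$.
\begin{enumerate}[(P1)]
\item\label{it:P1} Every locally finite Borel graph on $V$ has a Borel proper vertex colouring with countably many colours~\cite{KST}. So every Borel set of positive measure has an independent Borel subset of positive measure. In particular, suppose that a finite path $P(v)$ of $G$ ending in $v$ is chosen in a Borel way for each $v$ in a set of positive measure. After passing to a subset of positive measure, we may assume that these paths have the same length and are pairwise vertex-disjoint.
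\item\label{it:P2} Let $K$ be a Borel subgraph of $G$ and let $Z$ be a Borel set of vertices lying in infinite components of~$K$. Then there are Borel sets $Z_n\subseteq Z$ with $\mu(Z_n)\to0$ such that each $Z_n$ meets every component of $K$ that meets~$Z$. Indeed, by mass transport, almost every such component meets $Z$ in an infinite set, so the marker lemma~\cite[Lemma~6.7]{KM} applies.
\end{enumerate}

A \emph{ranking} of $G$ is a family of bijections $r_v$, $v\in V$, from the set of edges at $v$ to $[d(v)]$. We say that $v$ \emph{prefers} $e$ to $e'$ if $r_v(e)<r_v(e')$. The next lemma is Galvin's argument~\cite{Galvin}. We only have to check that the stable matching algorithm of Gale and Shapley~\cite{GS} converges.

\begin{lemma}\label{lm:Galvin}
Let $G$ be a Borel bipartite multi-graph with a Borel ranking~$r$. If $L$ is a Borel list assignment with $|L(e)|\ge r_x(e)+r_y(e)-1$ for every edge $e=xy$, then $G$ has a Borel $L$-colouring.
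\end{lemma}

\bpf We first show that every Borel set $F\subseteq E$ contains a Borel matching $M$ which is \emph{stable}: every $e\in F\setminus M$ has an end-point that prefers an edge of $M$ to~$e$. Perform infinitely many rounds. In each round, every $x\in A$ proposes its most preferred edge of $F$ that has not been rejected, if there is one. Then every $y\in B$ rejects all the edges proposed to it except the most preferred one. As the degrees are finite, the proposal of each $x\in A$ is eventually constant or eventually absent. The limiting proposals form a Borel matching~$M$.

Let $e=xy\in F\setminus M$ with $x\in A$. If $e$ is never rejected, then $x$ prefers its limiting proposal to~$e$. If $e$ is rejected, then $y$ holds a better proposal at that time. The best proposal at $y$ is repeated in the next round, so it can only improve, and $y$ prefers an edge of $M$ to~$e$. Thus $M$ is stable.

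Now, for $\alpha=1,2,\dots$ in turn, take a stable matching in the set of uncoloured edges whose lists contain $\alpha$, and give it colour~$\alpha$. If $e=xy$ is never coloured, then every $\alpha\in L(e)$ appears on an edge that $x$ or $y$ prefers to~$e$. There are at most $r_x(e)+r_y(e)-2<|L(e)|$ such edges, a contradiction.\epf

For example, given a Borel proper edge colouring with $k$ colours, we can rank the edges by increasing colour at $A$ and by decreasing colour at $B$. Then Lemma~\ref{lm:Galvin} applies to all lists of size~$k$. So the Borel chromatic index of $G$ equals its list version, and the same holds for the measurable chromatic index.

The last lemma of this section is a Baire category principle. Let $G$ be a bipartite graphing. The \emph{distance} between Borel sets $\omega,\omega'\subseteq V\cup E$ is the measure of the set of vertices that belong to $\omega\triangle\omega'$ or are incident with an edge in it. After sets at distance $0$ are identified, this is a complete metric. Let $\Omega$ be a family of such sets, and let $R(\omega)$ be a Borel subset of $V$ for each $\omega\in\Omega$. We call $R$ \emph{finitely refutable} if for every $\omega\in\Omega$ and $v\notin R(\omega)$ there is a finite ball around $v$ such that $v\notin R(\omega')$ for all $\omega'\in\Omega$ that agree with $\omega$ on this ball.

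\begin{lemma}\label{lm:Baire}
Let $R$ be finitely refutable on $\Omega$.
\begin{enumerate}[(a)]
\item\label{it:usc} The function $\omega\mapsto\mu(R(\omega))$ is upper semi-continuous on~$\Omega$.
\item\label{it:generic} If $\Omega$ is a non-empty $G_\delta$ set, then there is $\omega\in\Omega$ with the following property: whenever $\omega_n\to\omega$ in $\Omega$ and a Borel set $I\subseteq R(\omega)$ is disjoint from every $R(\omega_n)$, we have $\mu(I)=0$.
\end{enumerate}
\end{lemma}

\bpf Let $\omega_n\to\omega$. Every subsequence has a further subsequence whose distances to $\omega$ are summable. Along the latter, by the Borel--Cantelli lemma, $\omega_n$ eventually agrees with $\omega$ on each finite ball of almost every component. Hence $\mu(R(\omega_n)\setminus R(\omega))\to0$, which gives Part~\ref{it:usc}.

A $G_\delta$ subset of a complete metric space is completely metrisable. So, by the Baire category theorem, the upper semi-continuous function $\mu(R(\cdot))$ has a point of continuity $\omega\in\Omega$. For $\omega_n$ and $I$ as in Part~\ref{it:generic}, the previous paragraph gives $\limsup_n\mu(R(\omega_n))\le\mu(R(\omega))-\mu(I)$. Thus $\mu(I)=0$.\epf

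\section{Assignments}

From now on, $G$ is a bipartite graphing. Let $X$ and $Y$ be disjoint Borel subsets of $V$. Let $K$ be a Borel subgraph of $G$ on $X\cup Y$ in which every edge joins $X$ to $Y$, and let $c:Y\to\N$ be a Borel function, called the \emph{capacity}.

An \emph{assignment} is a Borel set $M\subseteq E(K)$ with $d_M(x)=1$ for all $x\in X$ and $d_M(y)\le c(y)$ for all $y\in Y$. A vertex $y\in Y$ is \emph{vacant} if $d_M(y)<c(y)$. An \emph{$M$-path} is a path $(y_0,x_1,y_1,\dots,x_m,y_m)$ in $K$, with $m\ge0$, such that $y_0$ is vacant and the edge of $M$ at $x_i$ goes to $y_i$ for each $i\in[m]$.

A \emph{fractional assignment} is a Borel function $w:E(K)\to(0,1]$ with $w(x)=1$ for all $x\in X$ and $w(y)\le c(y)$ for all $y\in Y$. Note that all weights are positive. A component of $K$ is \emph{tight} if $w(y)=c(y)$ for each of its vertices $y\in Y$.

Measurable matchings have been constructed under expansion~\cite{LN}, hyperfiniteness~\cite{BKS}, or an imbalance of degrees~\cite{BBW}. We need a version that uses only one strict inequality in each component. Its proof is based on the auction algorithm of Bertsekas~\cite{Bertsekas}.

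\begin{lemma}\label{lm:Round}
Suppose that $K$ has a fractional assignment $w$ for which all tight components are finite. Then the following statements hold.
\begin{enumerate}[(a)]
\item\label{it:exists} There is an assignment.
\item\label{it:reach} For every assignment $M$, almost every $y\in Y$ outside the tight components is the last vertex of an $M$-path.
\end{enumerate}
\end{lemma}

\bpf Both parts rely on the following count.

\begin{claim}\label{cl:Count}
Let $X'\subseteq X$ and $Y'\subseteq Y$ be Borel sets such that all $K$-neighbours of $X'$ lie in $Y'$ and $\int_{Y'}c\dd\mu\le\mu(X')$. Then, up to a null set, $X'\cup Y'$ is a union of tight components.
\end{claim}

\bcpf Let $w'(y)$ be the total weight of the edges between $y$ and $X'$. By mass transport,
\[
 \mu(X')=\int_{Y'}w'(y)\dd\mu\le\int_{Y'}w(y)\dd\mu\le\int_{Y'}c(y)\dd\mu\le\mu(X').
\]
Hence $w'(y)=w(y)=c(y)$ for almost every $y\in Y'$. As the weights are positive, all neighbours of such a vertex $y$ lie in~$X'$.\ecpf

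We start with Part~\ref{it:exists}. A finite component has an assignment by Hall's theorem, whose condition is witnessed by~$w$. So we may assume that all components are infinite, and thus that none is tight.

Give each $y\in Y$ exactly $c(y)$ \emph{seats}, which are \emph{available} to the neighbours of~$y$. Initially every seat is empty and has price~$0$. In each of infinitely many rounds, every $x\in X$ without a seat bids for a cheapest seat available to it. Every seat that receives a bid accepts one of the bidders, evicts its previous occupant (if any), and raises its price by~$1$. A seat of positive price is always occupied. Also, the price of a seat does not change during the stay of its occupant, while other prices can only grow. Therefore
\begin{equation}\label{eq:price}
 p(s)\le p(s')+1\quad\text{whenever $x$ occupies $s$ and $s'$ is available to $x$,}
\end{equation}
where $p$ denotes the current price.

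Call a seat \emph{divergent} if its price tends to infinity. Let $Y'$ consist of the vertices with a divergent seat, and let $X'$ consist of the vertices of $X$ whose available seats are all divergent. Clearly, all neighbours of $X'$ lie in~$Y'$. A divergent seat at $y$ accepts some neighbour $x$ of $y$ infinitely often, and then $x\in X'$ by~\eqref{eq:price}. So all seats at a vertex $y\in Y'$ are divergent. By~\eqref{eq:price} again, from some round on they are all occupied by vertices of~$X'$.

Let $m_n(y)$ be the number of vertices of $X'$ seated at $y$ after round~$n$. Mass transport gives $\int_{Y'}m_n\dd\mu\le\mu(X')$, so $\int_{Y'}c\dd\mu\le\mu(X')$ by Fatou's lemma. By Claim~\ref{cl:Count}, the set $Y'$ is null. Thus every seat receives bids in only finitely many rounds. It follows that every $x\in X$ eventually keeps one seat forever. Choosing an edge from each $x$ to the owner of this seat, we obtain an assignment.

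For Part~\ref{it:reach}, let $Y'$ consist of the vertices of $Y$ at which no $M$-path ends, and let $X'$ consist of the vertices joined to $Y'$ by an edge of~$M$. No vertex of $Y'$ is vacant, so $\int_{Y'}c\dd\mu=\mu(X')$. If an $M$-path ends at a neighbour of $x\in X$, then some $M$-path ends at the $M$-partner of~$x$. Hence all neighbours of $X'$ lie in $Y'$, and we are done by Claim~\ref{cl:Count}.\epf

We can now prove the main technical result. It allows unbounded degrees and uses no extra colour.

\begin{theorem}\label{th:OneSided}
Let $G$ be a bipartite graphing with parts $A$ and $B$, and let $f:A\to\N$ be a Borel function such that
\[
 f(x)\ge\max\{d(x),d(y)\}\quad\text{for every edge $xy$ with $x\in A$.}
\]
Suppose that every infinite component has an edge $xy$ with $x\in A$ and $f(x)>\min\{d(x),d(y)\}$. Then $G$ has a measurable $L$-colouring for every Borel list assignment $L$ such that $|L(e)|\ge f(x)$ whenever $x\in A$ is an end-point of~$e$.
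\end{theorem}

\bpf For an integer $t\ge0$, a \emph{$t$-state} is a pair $(H,g)$, where $H$ is a Borel spanning subgraph of $G$ and $g:B\to\N\cup\{0\}$ is a Borel function, such that every edge $xy$ of $H$ with $x\in A$ satisfies
\begin{equation}\label{eq:state}
 d_H(x)\le f(x)-t\qquad\text{and}\qquad d_H(y)\le f(x)-t+g(y).
\end{equation}
Informally, $g(y)$ is the number of edges that $y$ could have lost in the first $t$ steps but did not. A component of $H$ is \emph{rigid} if it is infinite and, for each of its edges $xy$, we have $g(y)=0$ and equality in both parts of~\eqref{eq:state}. By assumption, $(G,0)$ is a $0$-state without rigid components.

\begin{claim}\label{cl:Step}
Let $(H,g)$ be a $t$-state without rigid components. Then there is a Borel set $M\subseteq E(H)$ with at most one edge at each vertex of $A$ such that $(H-M,\,g+1-d_M)$ is a $(t+1)$-state without rigid components.
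\end{claim}

\bcpf Let $X:=\{x\in A: d_H(x)=f(x)-t\ge1\}$ and $Y:=B$. Let $K$ consist of the edges of $H$ that meet~$X$. Put $c:=g+1$, and give each edge at $x\in X$ the weight $w(e):=1/d_H(x)$.

Let us check that $w$ is a fractional assignment. Take $y\in B$. If $d_H(y)\le g(y)$, then $w(y)\le g(y)<c(y)$. Otherwise, by~\eqref{eq:state}, each edge of $K$ at $y$ has weight at most $1/(d_H(y)-g(y))$, so
\[
 w(y)\le\frac{d_H(y)}{d_H(y)-g(y)}=1+\frac{g(y)}{d_H(y)-g(y)}\le c(y).
\]
Suppose that $w(y)=c(y)$. Then every $H$-neighbour $x$ of $y$ lies in $X$ and satisfies $d_H(x)=d_H(y)-g(y)$. Moreover, $g(y)=0$ or $d_H(y)-g(y)=1$, and in the second case the component of $y$ in $H$ is a finite star. Hence a tight component of $K$ is a whole component of $H$, and it is finite or rigid. We conclude that the tight components of $K$ are finite components of~$H$.

By Lemma~\ref{lm:Round}\ref{it:exists}, the set $\Omega$ of assignments is non-empty. It is closed in the metric of Section~\ref{se:Prelim}. For $M\in\Omega$, put $g_M:=g+1-d_M$ on~$B$. This function is non-negative, and it is positive exactly at the vacant vertices. The pair $(H-M,g_M)$ is a $(t+1)$-state. Indeed, a vertex of $X$ loses one edge, a non-isolated vertex $x\in A\setminus X$ already satisfies $d_H(x)\le f(x)-t-1$, and both sides of the second inequality in~\eqref{eq:state} decrease by $d_M(y)$.

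Let $R(M)$ be the union of the rigid components of this state. A component that is not rigid is finite or has an edge that violates the definition, so $R$ is finitely refutable. Fix $M\in\Omega$ as in Lemma~\ref{lm:Baire}\ref{it:generic}. It is enough to show that $R(M)$ is null, so suppose that it is not.

By Lemma~\ref{lm:Round}\ref{it:reach}, almost every vertex of $R(M)\cap B$ is the last vertex of an $M$-path. Stop each such path when it first visits $R(M)\cap B$. The new last vertices form a set of positive measure. By~\ref{it:P1}, there are an integer $m$, a Borel set $Z\subseteq R(M)\cap B$ of positive measure, and pairwise vertex-disjoint $M$-paths
\[
 P(z)=(y_0,x_1,y_1,\dots,x_m,y_m),\qquad z\in Z,
\]
with $y_m=z$ and $y_0,\dots,y_{m-1}\notin R(M)$. Here $m\ge1$, because a rigid component has no vacant vertex.

To \emph{switch} along $P(z)$ means to replace, for every $i\in[m]$, the edge of $M$ at $x_i$ by the edge $x_iy_{i-1}$ of the path. This gives another assignment, in which $z$ is vacant. The key point is that the edge $x_iy_{i-1}$ lies in the component of $y_{i-1}$ in $H-M$, which is not rigid. So switching removes no edge from any rigid component of $H-M$.

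Let $I$ be the union of the rigid components that meet~$Z$. By~\ref{it:P2}, there are Borel sets $Z_n\subseteq Z$ with $\mu(Z_n)\to0$, each meeting all of these components. Obtain $M_n\in\Omega$ from $M$ by switching along $P(z)$ for all $z\in Z_n$. The distance from $M_n$ to $M$ is at most $(2m+1)\mu(Z_n)$, so $M_n\to M$. Each component of $H-M$ inside $I$ remains connected in $H-M_n$ and contains a vertex that is vacant for~$M_n$. Thus $I$ is disjoint from every $R(M_n)$. Since $\mu(I)\ge\mu(Z)>0$, this contradicts the choice of~$M$.\ecpf

Start with $(H_0,g_0):=(G,0)$ and apply Claim~\ref{cl:Step} repeatedly. We obtain $t$-states $(H_t,g_t)$ with $H_t=H_{t-1}-M_t$ for all $t\ge1$. By~\eqref{eq:state}, a vertex $x\in A$ is isolated in $H_{f(x)}$, so every edge belongs to exactly one set~$M_t$.

Let each $x\in A$ rank its edges by decreasing time of removal. Let each $y\in B$ rank its edges by increasing time of removal, with ties broken in a Borel way. If $e=xy\in M_t$ with $x\in A$, then
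\[
 r_x(e)=d_{H_{t-1}}(x)\le f(x)-t+1
\]
and
\[
 r_y(e)\le\sum_{s=1}^t d_{M_s}(y)=t-g_t(y)\le t.
\]
Hence $r_x(e)+r_y(e)-1\le f(x)$, and the theorem follows from Lemma~\ref{lm:Galvin}.\epf

\bpf[Proof of Theorem~\ref{th:main}.] Apply Theorem~\ref{th:OneSided} to the constant function $f=k$. For the first statement, give every edge the list~$[k]$.\epf

If no infinite component of $G$ is regular, then Theorem~\ref{th:OneSided} also applies with $f(x)$ equal to the largest degree of $x$ and its neighbours. When $d(x)\ge d(y)$ for all edges $xy$ with $x\in A$, this is exactly the bound of Borodin, Kostochka and Woodall.

\section{Vertex covers}

It remains to prove Theorem~\ref{th:local}. We build the ranking by a version of the induction in~\cite{BKW}, at each step matching a vertex cover into its complement. A measurable matching of this kind need not exist, but a fractional one does.

\begin{lemma}\label{lm:Cover}
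For every Borel spanning subgraph $H$ of $G$ there are a Borel partition $V=X\cup Y$ and a Borel function $w:E(H)\to[0,1]$ such that
\begin{enumerate}[(a)]
\item every edge of $H$ has an end-point in $X$;
\item every edge of positive weight has an end-point in $Y$;
\item $w(x)=1$ for all $x\in X$, and $w(y)\le1$ for all $y\in Y$.
\end{enumerate}
\end{lemma}

\bpf Consider the Borel functions $w:E(H)\to[0,1]$ with $w(v)\le1$ for all $v\in V$. One of them maximises $\int_A w(x)\dd\mu$. To see this, take a maximising sequence, and fix a finite measure on $E(H)$ with the same null sets as $F\mapsto\int_A d_F\dd\mu$. By weak compactness in $L^2$ and Mazur's lemma, suitable convex combinations of the tails of the sequence converge almost everywhere. The limit satisfies the constraints since the degrees are finite, and it is a maximiser by dominated convergence.

Fix a maximiser~$w$. Let $Z$ be the set of vertices that can be reached from some $x\in A$ with $w(x)<1$ by a path (possibly of length $0$) which goes from $A$ to $B$ along arbitrary edges of $H$, and from $B$ to $A$ along edges of positive weight.

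Almost every $y\in Z\cap B$ satisfies $w(y)=1$. Otherwise \ref{it:P1} gives vertex-disjoint paths of this kind to a set of positive measure of vertices $y\in B$ with $w(y)<1$. Alternately adding and subtracting a small positive amount along each path would then increase the integral.

Put $X:=(A\setminus Z)\cup(B\cap Z)$ and $Y:=V\setminus X$. Then (c) holds. No edge joins $A\cap Z$ to $B\setminus Z$, which gives~(a). No edge of positive weight joins $B\cap Z$ to $A\setminus Z$, which gives~(b).\epf

\bpf[Proof of Theorem~\ref{th:local}.] Let $J$ be the locally finite Borel graph on $V$ in which distinct vertices are adjacent if they are at distance at most $2$ in~$G$. Call a Borel set $U\subseteq V$ \emph{scattered} if, up to a null set, the induced subgraph $J[U]$ has only finite components.

\begin{claim}\label{cl:Scattered}
Let $U$ be scattered and let $\delta>0$. Let $K$ be a Borel subgraph of $G$, and let $W\subseteq V\setminus U$ be a Borel set of vertices lying in infinite components of~$K$. Then there is a Borel set $D\subseteq W$ such that $\mu(D)<\delta$, the set $U\cup D$ is scattered, and $D$ meets almost every component of $K$ that meets~$W$.
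\end{claim}

\bcpf Let $\Omega$ consist of the Borel sets $D\subseteq W$ such that $\mu(D)<\delta$ and $U\cup D$ is scattered. It contains the empty set. The map that sends $D\subseteq W$ to the union of the infinite components of $J[U\cup D]$ is finitely refutable, so $\Omega$ is a $G_\delta$ set by Lemma~\ref{lm:Baire}\ref{it:usc}.

Let $R(D)$ consist of the vertices of $W$ whose component in $K$ misses~$D$. This map is finitely refutable too. Fix $D\in\Omega$ as in Lemma~\ref{lm:Baire}\ref{it:generic}, and suppose that $\mu(R(D))>0$.

Join two vertices of $R(D)$ if they are adjacent in $J$, or if both are adjacent in $J$ to the same component of $J[U\cup D]$. This graph is locally finite, so by~\ref{it:P1} it has an independent Borel set $Z$ of positive measure. Take sets $Z_n\subseteq Z$ as in~\ref{it:P2} for the subgraph~$K$. Every component of $J[U\cup D\cup Z_n]$ contains at most one vertex of $Z_n$, so it is finite. Hence $D\cup Z_n\in\Omega$ for all large $n$, and $D\cup Z_n\to D$. But $Z$ is disjoint from every $R(D\cup Z_n)$, contrary to the choice of~$D$.\ecpf

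We construct spanning subgraphs $G=H_0\supseteq H_1\supseteq\dots$ and scattered sets $\emptyset=S_0\subseteq S_1\subseteq\dots$. At step $t\ge1$, apply Lemma~\ref{lm:Cover} to $H_{t-1}$, obtaining $V=X_t\cup Y_t$ and~$w$. Let $K$ be the subgraph formed by the edges of positive weight. Each of its edges joins $X_t$ to~$Y_t$.

In an infinite component of $K$, the vertices of $X_t$ form an infinite set that is connected in~$J$. As $S_{t-1}$ is scattered, one of these vertices lies outside $S_{t-1}$. So Claim~\ref{cl:Scattered} gives a Borel set $D_t\subseteq X_t\setminus S_{t-1}$ of measure less than $\e/2^t$ which meets every infinite component of $K$ and for which $S_t:=S_{t-1}\cup D_t$ is scattered.

The restriction of $w$ to $K-D_t$ is a fractional assignment of $X_t\setminus D_t$ to $Y_t$, with all capacities equal to~$1$. Every infinite component of $K-D_t$ contains a $K$-neighbour of $D_t$, so it is not tight. By Lemma~\ref{lm:Round}\ref{it:exists}, there is a Borel matching $M_t\subseteq E(H_{t-1})$ that matches $X_t\setminus D_t$ into~$Y_t$. Put $H_t:=H_{t-1}-M_t$.

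Let $S:=\bigcup_tS_t$, so that $\mu(S)<\e$. For $t\ge0$, define
\[
 f_t(v):=d_{H_t}(v)+\one_{S\setminus S_t}(v).
\]
In particular, $f_0=d+\one_S$. We have $f_t(v)=f_{t-1}(v)-1$ if $v\in X_t$ or $v$ is covered by $M_t$, and $f_t(v)=f_{t-1}(v)$ otherwise. Every edge of $H_{t-1}$ has an end-point in $X_t$, and the functions $f_t$ are non-negative. So no edge survives all the steps.

Define a Borel ranking as follows. A vertex $v$ first lists the edges that it loses at steps $t$ with $v\in Y_t$, by increasing~$t$. It then lists the edges that it loses at steps $t$ with $v\in X_t$, by decreasing~$t$. Let $p_t(v)$ be the number of edges of the first kind that $v$ loses during steps $1,\dots,t$.

Take an edge $e=xy\in M_t$ with $x\in X_t$ and $y\in Y_t$. We claim that
\[
 q_s:=p_s(x)+p_s(y)+\max\{f_s(x),f_s(y)\}
\]
satisfies $q_s\le q_{s-1}$ for every $s\in[t-1]$. Indeed, at most one end-point of $e$ lies in $Y_s$, so $p_s(x)+p_s(y)$ grows by at most $1$ at step~$s$. If it grows, then one end-point is covered by $M_s$ and the other lies in $X_s$, so both $f_s(x)$ and $f_s(y)$ drop by~$1$. This proves the claim.

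By the definition of the ranking, $r_x(e)=p_{t-1}(x)+d_{H_{t-1}}(x)$ and $r_y(e)=p_{t-1}(y)+1$. Therefore
\[
 r_x(e)+r_y(e)-1\le q_{t-1}\le q_0=\max\{f_0(x),f_0(y)\}.
\]
Now Lemma~\ref{lm:Galvin} gives the required $L$-colouring.\epf

\begin{thebibliography}{99}\small

\bibitem{Bernshteyn} A.~Bernshteyn, \emph{Measurable versions of the Lov\'asz Local Lemma}, Adv. Math. \textbf{353} (2019), 153--223.

\bibitem{BBW} A.~Bernshteyn, M.~Bowen and F.~Weilacher, \emph{Measurable matchings in unbalanced graphs}, arXiv:2606.11558.

\bibitem{Bertsekas} D.~P. Bertsekas, \emph{The auction algorithm: a distributed relaxation method for the assignment problem}, Ann. Oper. Res. \textbf{14} (1988), 105--123.

\bibitem{BDLP} M.~Bonamy, M.~Delcourt, R.~Lang and L.~Postle, \emph{Edge-colouring graphs with local list sizes}, J. Combin. Theory Ser. B \textbf{165} (2024), 68--96.

\bibitem{BKW} O.~V. Borodin, A.~V. Kostochka and D.~R. Woodall, \emph{List edge and list total colourings of multigraphs}, J. Combin. Theory Ser. B \textbf{71} (1997), 184--204.

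\bibitem{BKS} M.~Bowen, G.~Kun and M.~Sabok, \emph{Perfect matchings in hyperfinite graphings}, arXiv:2106.01988.

\bibitem{BW} M.~Bowen and F.~Weilacher, \emph{Definable K\H onig theorems}, Proc. Amer. Math. Soc. \textbf{151} (2023), 4991--4996.

\bibitem{Christiansen} A.~B.~G. Christiansen, \emph{The power of multi-step Vizing chains}, arXiv:2210.07363.

\bibitem{CGP} C.~T. Conley, J.~Greb\'\i k and O.~Pikhurko, \emph{Local version of Vizing's theorem for multi-graphs}, arXiv:2306.04173.

\bibitem{CLP} E.~Cs\'oka, G.~Lippner and O.~Pikhurko, \emph{K\H onig's line coloring and Vizing's theorems for graphings}, Forum Math. Sigma \textbf{4} (2016), e27.

\bibitem{GS} D.~Gale and L.~S. Shapley, \emph{College admissions and the stability of marriage}, Amer. Math. Monthly \textbf{69} (1962), 9--15.

\bibitem{Galvin} F.~Galvin, \emph{The list chromatic index of a bipartite multigraph}, J. Combin. Theory Ser. B \textbf{63} (1995), 153--158.

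\bibitem{GrebikApprox} J.~Greb\'\i k, \emph{Approximate Schreier decorations and approximate K\H onig's line coloring theorem}, arXiv:2110.01914.

\bibitem{Grebik} J.~Greb\'\i k, \emph{Measurable Vizing's theorem}, arXiv:2303.16440.

\bibitem{GP} J.~Greb\'\i k and O.~Pikhurko, \emph{Measurable versions of Vizing's theorem}, Adv. Math. \textbf{374} (2020), 107378.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KM} A.~S. Kechris and B.~D. Miller, \emph{Topics in Orbit Equivalence}, Lecture Notes in Math. 1852, Springer, 2004.

\bibitem{KST} A.~S. Kechris, S.~Solecki and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem{Konig} D.~K\H onig, \emph{\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre}, Math. Ann. \textbf{77} (1916), 453--465.

\bibitem{Kun} G.~Kun, \emph{The measurable Hall theorem fails for treeings}, arXiv:2106.02013.

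\bibitem{Laczkovich} M.~Laczkovich, \emph{Closed sets without measurable matching}, Proc. Amer. Math. Soc. \textbf{103} (1988), 894--896.

\bibitem{LN} R.~Lyons and F.~Nazarov, \emph{Perfect matchings as IID factors on non-amenable groups}, European J. Combin. \textbf{32} (2011), 1115--1125.

\bibitem{Toth} L.~M. T\'oth, \emph{Invariant Schreier decorations of unimodular random networks}, arXiv:1906.03137.

\end{thebibliography}

\end{document}
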